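\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\SB}{S^2_B(\so(n))}
\newcommand{\eps}{\varepsilon}
\newcommand{\ml}{\langle}
\newcommand{\mr}{\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[A short proof of the B\"ohm--Wilking theorem]
{Two-positive curvature operators become round:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Under the Ricci flow a compact three-manifold of positive Ricci curvature
becomes round \cite{H1}, and so does a compact four-manifold whose curvature
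operator is positive \cite{H2} or merely $2$-positive \cite{Che}. Here
$2$-positive means that the two lowest eigenvalues satisfy $\mu_1+\mu_2>0$.
In higher dimensions Huisken \cite{Hu} reached the same conclusion for metrics
whose curvature is pointwise close to constant. B\"ohm and Wilking \cite{BW}
removed the closeness assumption and thereby settled a conjecture of Hamilton.
This note gives a short proof of their theorem.

\begin{mainthm}[B\"ohm--Wilking]\label{thm1}
Let $(M,g_0)$ be a compact connected Riemannian manifold of dimension $n\ge3$
with $2$-positive curvature operator. Then the normalized Ricci flow starting
at $g_0$ exists for all time and converges smoothly to a metric of constant
positive sectional curvature.
\end{mainthm}

On a surface the curvature operator has a single eigenvalue. The corresponding
statement is due to Hamilton \cite{H3} and is quoted as known in \cite{BW}.

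The proof in \cite{BW} joins the cone of $2$-nonnegative operators to the ray
of round ones by a family of strictly invariant cones. This family consists of
three pieces, each with its own parameters and estimates, and it is then
converted into a pinching set. The later proofs known to us, including those of
the stronger theorems in \cite{BS} and \cite{B1}, rely on the same
construction; see \cite{B2}, \cite{Ri}, \cite{To} for expositions and \cite{BT}
for recent use of the method. We construct neither a pinching family nor a
pinching set, and we use no result of \cite{BW}. The results we quote from the
theory of the Ricci flow are its basic existence theory and evolution
equations, Hamilton's maximum principle, Shi's derivative estimates, and
convergence for metrics of almost constant curvature
(Theorem~\ref{thm:huisken}).

We keep the notation of \cite{BW}. Thus $\SB$ is the space of algebraic
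curvature operators on $\Lambda^2\R^n=\so(n)$, and the unit sphere has
curvature operator $I=\id\wedge\id$. Let $g_t$, $t\in[0,T)$, be the maximal
solution of $\partial_tg=-2\Ric$ starting at $g_0$. As in \cite{H2}, the
orthonormal frame bundles of the $g_t$ can be identified with one compact
bundle $P$ in such a way that the curvature operator
$R\colon P\times[0,T)\to\SB$ satisfies
\begin{equation}\label{pde}
 \partial_tR=\Delta R+2Q(R),\qquad Q(R)=R^2+R^\#,
\end{equation}
where $\Delta$ is the horizontal Laplacian. We call a closed convex set
$F\subset\SB$ \emph{invariant} if it is $\Or(n)$-invariant and $Q(R)$ lies in
its tangent cone $T_RF$ for every $R\in F$. By Hamilton's maximum principle
\cite{H2}, if $R$ takes values in an invariant set at $t=0$, then it does so
for all $t$.

Our proof rests on two identities for a single curve of linear maps.

\begin{mainthm}\label{thm2}
For $\alpha\in\R$ and $R\in\SB$ put
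\[
 L_\alpha(R)=R-2\alpha\Ric\wedge\id+\alpha^2\scal\cdot I,\qquad
 E_\alpha(R)=\Ric-\alpha\scal\cdot\id ,
\]
and abbreviate $S=L_\alpha(R)$ and $E=E_\alpha(R)$. Then
\begin{equation}\label{id1}
 L_\alpha(Q(R))=Q(S)+(R-S)^2+\alpha(2-n\alpha)\,E\wedge E .
\end{equation}
If $e_1,\dots,e_n$ is an orthonormal eigenbasis of $E$ with eigenvalues
$\lambda_1,\dots,\lambda_n$, and if $\lambda_1=0$, then
\begin{equation}\label{id2}
 E_\alpha(Q(R))_{11}=\sum_{k=2}^nS_{1k1k}\,\lambda_k .
\end{equation}
\end{mainthm}

The point is that the same $\alpha$ appears in both formulas. The first says
that $E\ge0$ helps to keep $S$ positive, and the second says that $S>0$ helps
to keep $E$ nonnegative. We apply them to the set $\Omega$ of all limits of
$R/\scal$ along sequences on which the curvature blows up. This set inherits a
maximum principle from the flow. Let $\beta$ be the smallest Ricci eigenvalue
occurring in $\Omega$. Then \eqref{id1} shows that $L_\beta(R)>0$ on $\Omega$,
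and \eqref{id2} forces $\beta=1/n$. So all elements of $\Omega$ are Einstein,
and one more application of the maximum principle shows that they are round.

Several ingredients come from earlier work. Transforming $Q$ by equivariant
linear maps, and coupling a curvature bound with a Ricci bound, are ideas of
B\"ohm and Wilking. In fact \eqref{id1} is a rewritten special case of
\cite[Theorem~2]{BW}; see Remark~\ref{rem}. We prove it directly.
Section~\ref{sec:inv} is a variant of \cite[Proposition~3.2]{BW}, applied to a
set that is not a cone as in \cite{B1}. Arguing with optimal pinching constants
is close in spirit to \cite[Section~4]{BW} and to the treatment of ancient
solutions in \cite{BHS}. The passage from Einstein to round is an algebraic
version of Tachibana's theorem \cite{Ta}, argued as in \cite{B3}. What we
believe to be new is the choice of $L_\alpha$, the resulting pair of
identities, and their use on $\Omega$ in place of the cone construction.

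\section{Algebraic Preliminaries}\label{sec:prelim}

Throughout, $n\ge3$. For an orthonormal basis $e_1,\dots,e_n$ we write
$R_{ijkl}=\ml R(e_i\wedge e_j),e_k\wedge e_l\mr$. For selfadjoint endomorphisms
$A,B$ of $\R^n$ we set
\begin{align*}
 2(A\wedge B)_{ijkl}&=A_{ik}B_{jl}+B_{ik}A_{jl}-A_{il}B_{jk}-B_{il}A_{jk},\\
 (R*A)_{ik}&=\sum_{p,q}R_{ipkq}A_{pq}.
\end{align*}
So $\Ric=R*\id$ and $\scal=\tr\Ric=2\tr R$. If $A$ and $B$ are diagonal with
entries $a_i$ and $b_i$, then $A\wedge B$ is diagonal in the basis
$e_i\wedge e_j$, with entries $\frac12(a_ib_j+a_jb_i)$.

We need three standard formulas from \cite{H1}, \cite{H2}. The first two are
\begin{gather}
 Q(R)_{ijkl}=\sum_{p,q}\bigl(\tfrac12R_{ijpq}R_{klpq}
      +R_{ipkq}R_{jplq}-R_{iplq}R_{jpkq}\bigr),\label{Qindex}\\
 \Ric(Q(R))=R*\Ric,\quad\text{hence}\quad\scal(Q(R))=\|\Ric\|^2.\label{Qric}
\end{gather}
For the third, let $\omega_1,\dots,\omega_N$ be an orthonormal eigenbasis of
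$R$ with eigenvalues $\mu_1\le\dots\le\mu_N$. Then for $\varphi\in\so(n)$
\begin{equation}\label{Qlie}
 \ml Q(R)\varphi,\varphi\mr=\|R\varphi\|^2
   +\sum_{a<b}\mu_a\mu_b\ml[\omega_a,\omega_b],\varphi\mr^2 .
\end{equation}
In particular, $R\ge0$ implies $Q(R)\ge0$.

The following lemma is known. The invariance of $2$-nonnegativity goes back to
\cite{Che} and \cite{H4}; for the lowest eigenvalue compare \cite{NW} and
\cite{LN}.

\begin{lem}\label{lem:CK}
For $K>0$ the set $C_K=\{R\in\SB\mid\mu_1+\mu_2\ge0,\ \mu_1\ge-K\}$ is
invariant.
\end{lem}

\begin{proof}
The set is cut out by the linear inequalities
$\ml R\varphi,\varphi\mr+\ml R\psi,\psi\mr\ge0$ and
$\ml R\varphi,\varphi\mr\ge-K$ for orthonormal $\varphi,\psi$, all of which are
strict at $I$. So it suffices to show that $Q(R)$ does not decrease the left
hand side of any inequality that is an equality at $R\in C_K$. For a suitable
eigenbasis, equality means that $\varphi,\psi$ span the same plane as
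$\omega_1,\omega_2$ in the first case, and that $\varphi=\omega_1$ in the
second. Put $q_a=\ml Q(R)\omega_a,\omega_a\mr$. The numbers
$c_{abc}=\ml[\omega_a,\omega_b],\omega_c\mr$ are skew in all indices, and
$\mu_a\ge0$ for $a\ge2$. Thus \eqref{Qlie} gives
\begin{align*}
 q_1+q_2&\ge(\mu_1+\mu_2)\sum_{b\ge3}c_{12b}^2\,\mu_b
     +\sum_{3\le a<b}(c_{1ab}^2+c_{2ab}^2)\,\mu_a\mu_b\ge0,\\
 q_1&\ge\sum_{2\le a<b}c_{1ab}^2\,\mu_a\mu_b\ge0.\qedhere
\end{align*}
\end{proof}

\section{Two Identities for Shifted Curvature Operators}\label{sec:id}

In this section we prove Theorem~\ref{thm2}. We first compute how $Q$ changes
when an operator of the form $\hat A:=2A\wedge\id$ is subtracted from $R$;
compare \cite[Section~2]{BW} and \cite[Chapter~7]{B2}.

\begin{lem}\label{lem:shift}
Let $R\in\SB$ and let $A$ be selfadjoint with eigenvalues $a_i$. Then
\[
 Q(R-\hat A)=Q(R)-2\Ric\wedge A-2(R*A)\wedge\id+Q(\hat A).
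\]
In an eigenbasis of $A$ the operator $Q(\hat A)$ is diagonal, with entries
\[
 na_ia_j+(a_i+a_j)\tr A+\|A\|^2-(a_i+a_j)^2 .
\]
\end{lem}

\begin{proof}
In an eigenbasis we have
$\hat A_{ijkl}=(a_i+a_j)(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk})$, and so
\[
 \sum_{p,q}R_{ipkq}\hat A_{jplq}
   =\Ric_{ik}A_{jl}+(R*A)_{ik}\delta_{jl}+(a_j+a_l)R_{iljk}.
\]
The mixed terms in \eqref{Qindex} for $Q(R+\hat A)$ consist of
$(a_i+a_j+a_k+a_l)R_{ijkl}$ and the four signed sums obtained from this one by
antisymmetrizing in $i,j$ and in $k,l$. They add up to
\[
 \bigl(2\Ric\wedge A+2(R*A)\wedge\id\bigr)_{ijkl}
   +(a_i+a_j+a_k+a_l)(R_{ijkl}+R_{iljk}+R_{iklj}).
\]
The last bracket vanishes by the Bianchi identity, which proves the first
claim. Taking $R=\hat A$ gives
$Q(\hat A)=\Ric(\hat A)\wedge A+(\hat A*A)\wedge\id$. The second claim follows,
because $\Ric(\hat A)=(n-2)A+(\tr A)\id$ and
$\hat A*A=(\tr A)A+\|A\|^2\id-2A^2$.
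\end{proof}

For $A=\frac\kappa2\id$ the lemma reads
\begin{equation}\label{kappa}
 Q(R)=Q(R-\kappa I)+2\kappa\Ric\wedge\id-(n-1)\kappa^2I .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Write $s=\scal$ and let $\rho_i$ be the eigenvalues of $\Ric$, so that
$\lambda_i=\rho_i-\alpha s$. Put $A=\Ric-\frac\alpha2s\id$. Then
$S=R-\alpha\hat A$, and $R-S$ is diagonal with entries
\begin{equation}\label{RS}
 \alpha(a_i+a_j)=\alpha(\rho_i+\rho_j-\alpha s)=\alpha(\rho_i+\lambda_j).
\end{equation}
By \eqref{Qric} and Lemma~\ref{lem:shift},
\begin{align*}
 L_\alpha(Q(R))&=Q(R)-2\alpha(R*\Ric)\wedge\id+\alpha^2\|\Ric\|^2I,\\
 Q(S)&=Q(R)-2\alpha(R*\Ric)\wedge\id+\alpha^2s\Ric\wedge\id
        -2\alpha\Ric\wedge A+\alpha^2Q(\hat A).
\end{align*}
Hence
\[
 D:=L_\alpha(Q(R))-Q(S)
   =2\alpha\Ric\wedge E+\alpha^2\bigl(\|\Ric\|^2I-Q(\hat A)\bigr).
\]
The first summand is diagonal with entries
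$2\alpha\lambda_i\lambda_j+\alpha^2s(\lambda_i+\lambda_j)$. For the second we
insert
\[
 a_i=\lambda_i+\tfrac\alpha2s,\qquad \tr A=(1-\tfrac{n\alpha}2)s,\qquad
 \|A\|^2=\|\Ric\|^2-\alpha s^2+\tfrac n4\alpha^2s^2
\]
into Lemma~\ref{lem:shift}. We find that $Q(\hat A)$ has the entries
$n\lambda_i\lambda_j+s(\lambda_i+\lambda_j)+\|\Ric\|^2-(a_i+a_j)^2$. So $D$ is
diagonal with entries
\begin{equation}\label{dij}
 d_{ij}=\alpha(2-n\alpha)\lambda_i\lambda_j+\alpha^2(\rho_i+\lambda_j)^2 ,
\end{equation}
which is \eqref{id1}.

Now let $\lambda_1=0$, that is, $\rho_1=\alpha s$. By \eqref{RS} we have
$S_{1k1k}=R_{1k1k}-\alpha\rho_k$ for $k\ge2$. Therefore
\[
 \sum_{k=2}^nS_{1k1k}\lambda_k
  =\sum_{k=1}^n(R_{1k1k}-\alpha\rho_k)(\rho_k-\alpha s)
  =(R*\Ric)_{11}-\alpha\|\Ric\|^2 .
\]
By \eqref{Qric} this is \eqref{id2}.
\end{proof}

\section{An Invariant Set}\label{sec:inv}

From now on $g_t$, $t\in[0,T)$, is the maximal Ricci flow starting at the metric
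$g_0$ of Theorem~\ref{thm1}. Since $\partial_t\scal=\Delta\scal+2\|\Ric\|^2$,
the scalar curvature stays above its positive initial minimum, and $T$ is
finite. Consequently the curvature is unbounded on $M\times[0,T)$, see
\cite{H1}. The hypothesis of $2$-positivity enters the rest of the proof only
through the following estimate.

\begin{prop}\label{prop:lower}
There are $\delta,K>0$ such that $R\ge(\delta\scal-K)I$ on $M\times[0,T)$.
\end{prop}

\begin{proof}
Choose $\alpha\in(0,\frac1{2n}]$ so small that $L_\alpha$ is invertible and
$L_\alpha(R)$ is $2$-positive everywhere at $t=0$. Then choose $K$ so that
$L_\alpha(R)\in C_K$ at $t=0$. We claim that $L_\alpha^{-1}(C_K)$ is invariant.

Let $R$ be any curvature operator with $S=L_\alpha(R)\in C_K$. We use the
notation of the previous proof. Being $2$-nonnegative, $S$ has nonnegative Ricci
curvature. By \eqref{RS} this says
\[
 0\le\rho_i-\alpha\sum_{j\ne i}(\rho_j+\lambda_i)
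   =\bigl(1-(n-1)\alpha\bigr)\lambda_i+\alpha\rho_i .
\]
As $1-(n-1)\alpha\ge\frac12$, we obtain
\begin{equation}\label{neg}
 \lambda_i+2\alpha\rho_i\ge0\quad\text{whenever }\lambda_i<0 .
\end{equation}
It follows that $D\ge0$. Indeed, \eqref{dij} is nonnegative if
$\lambda_i\lambda_j\ge0$. If $\lambda_i<0<\lambda_j$, then
$(\rho_i+\lambda_j)^2\ge4\rho_i\lambda_j$ gives
$d_{ij}\ge2\alpha\lambda_j(\lambda_i+2\alpha\rho_i)\ge0$. Since $C_K$ is stable
under adding nonnegative curvature operators, $D\in T_SC_K$. By
Lemma~\ref{lem:CK}, $L_\alpha(Q(R))=Q(S)+D$ lies in $T_SC_K$ as well. This
proves the claim.

By the maximum principle $S\in C_K$ along the flow. There $s>0$, so \eqref{neg}
yields $\rho_i\ge\frac{\alpha s}{1+2\alpha}\ge\frac34\alpha s$ for every $i$.
By \eqref{RS} we conclude that
$R\ge S+\frac12\alpha^2sI\ge(\frac12\alpha^2s-K)I$.
\end{proof}

Since $\tr R=\frac12\scal$ and $\scal$ has a positive lower bound, it follows
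that
\begin{equation}\label{bound}
 \|R\|\le c\scal\quad\text{on }M\times[0,T)
\end{equation}
for some constant $c$. In particular, $\scal$ is unbounded.

\section{The Limit Set of the Curvature Operators}\label{sec:limit}

Let $\Omega\subset\SB$ be the set of all limits of $R/\scal$ along sequences in
$P\times[0,T)$ on which $\scal\to\infty$. By \eqref{bound} it is nonempty and
compact. Its elements have scalar curvature one, and they are positive definite
by Proposition~\ref{prop:lower}. The goal of this section is

\begin{thm}\label{thm:omega}
The set $\Omega$ consists of the single operator $\frac1{n(n-1)}I$.
\end{thm}

Apart from the properties just listed, the proof uses only the following
maximum principle.

\begin{lem}\label{lem:mp}
Let $\ell$ be a linear functional on $\SB$ with $\min_\Omega\ell=0$. Then there
is an $R\in\Omega$ with $\ell(R)=0$ and $\ell(Q(R))\le0$.
\end{lem}

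\begin{proof}
For $k\in\mathbb N$ consider the function $f_k=\ell(R)-\frac1k\scal$ on
$P\times[0,T)$. It is unbounded from below, because $\ell$ vanishes at a point
of $\Omega$. So there is a point $(u_k,t_k)$ with $t_k>0$ at which $f_k\le-k$
and at which $f_k$ attains its minimum over $P\times[0,t_k]$. There
$(\partial_t-\Delta)f_k\le0$. By \eqref{pde} and \eqref{Qric} we have at this
point
\[
 \ell(R)\le\tfrac1k\scal-k\qquad\text{and}\qquad
 \ell(Q(R))\le\tfrac1k\|\Ric\|^2 .
\]
The first inequality and \eqref{bound} show that $\scal(u_k,t_k)\to\infty$.
Divide the two inequalities by $\scal$ and $\scal^2$, respectively. A
subsequential limit of $R/\scal$ is then an element of $\Omega$ at which both
$\ell$ and $\ell\circ Q$ are nonpositive. Since $\ell\ge0$ on $\Omega$, this
element has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:omega}]
Let $\beta$ be the smallest eigenvalue of $\Ric(R)$ that occurs for
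$R\in\Omega$. Then $0<\beta\le\frac1n$, and $E_\alpha(R)\ge0$ for all
$R\in\Omega$ and $\alpha\le\beta$.

\smallskip\noindent
\emph{Step 1: $L_\beta(R)>0$ for all $R\in\Omega$.}
Suppose not. Since $L_0(R)=R>0$ on $\Omega$, there is a first
$\alpha\in(0,\beta]$ for which $L_\alpha$ fails to be positive on $\Omega$. Then
$L_\alpha\ge0$ on $\Omega$, and for some unit vector $\varphi$ the functional
$\ell(R)=\ml L_\alpha(R)\varphi,\varphi\mr$ has minimum $0$ on $\Omega$. For
every $R\in\Omega$ we have $Q(S)\ge0$, because $S=L_\alpha(R)\ge0$. Moreover
$\lambda_i\ge0$ and $\rho_i>0$, so $D>0$ by \eqref{dij}. Hence
$\ell(Q(R))=\ml(Q(S)+D)\varphi,\varphi\mr>0$ on $\Omega$, contradicting
Lemma~\ref{lem:mp}.

\smallskip\noindent
\emph{Step 2: $\Ric(R)=\frac1n\id$ for all $R\in\Omega$.}
For some unit vector $e_1$ the functional $\ell(R)=\ml E_\beta(R)e_1,e_1\mr$ has
minimum $0$ on $\Omega$. Let $R$ be given by Lemma~\ref{lem:mp}. Then $e_1$ lies
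in the kernel of $E=E_\beta(R)\ge0$, and \eqref{id2} gives
\[
 0\ge\ell(Q(R))=\sum_{k=2}^nS_{1k1k}\lambda_k,\qquad S=L_\beta(R).
\]
Here $\lambda_k\ge0$, and $S_{1k1k}>0$ by Step~1. So $E=0$, and taking the trace
gives $\beta=\frac1n$. Thus every element of $\Omega$ satisfies
$\Ric\ge\frac1n\id$, and equality holds because $\scal=1$.

\smallskip\noindent
\emph{Step 3: every $R\in\Omega$ is round.}
Let $\kappa>0$ be the smallest eigenvalue that occurs for $R\in\Omega$. For some
unit vector $\varphi$ the functional
$\ell(R)=\ml R\varphi,\varphi\mr-\kappa\scal(R)$ has minimum $0$ on $\Omega$.
Let $R$ be given by Lemma~\ref{lem:mp}. Since $Q(R-\kappa I)\ge0$, Step~2
together with \eqref{kappa} and \eqref{Qric} gives
\[
 0\ge\ell(Q(R))\ge\frac{2\kappa}n-(n-1)\kappa^2-\frac\kappa n .
\]
Therefore $\kappa\ge\frac1{n(n-1)}$. For every $R\in\Omega$ the operator
$R-\frac1{n(n-1)}I$ is thus nonnegative. Its trace is zero, so it vanishes.
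\end{proof}

\section{Proof of the Main Result}\label{sec:main}

What remains is a standard rescaling argument; compare \cite[Section~5]{H2} and
\cite[Section~5]{BW}. Write $R^\circ=R-\frac{\scal}{n(n-1)}I$. We use the
following theorem, due to Huisken \cite{Hu} for $n\ge4$ and to Hamilton
\cite{H1} for $n=3$.

\begin{thm}\label{thm:huisken}
For each $n\ge3$ there is an $\eps(n)>0$ with the following property. If a
metric on a compact connected $n$-manifold satisfies
$\|R^\circ\|<\eps(n)\scal$ at every point, then the normalized Ricci flow
starting at this metric exists for all time and converges smoothly to a metric
of constant positive sectional curvature.
\end{thm}

We also use Shi's estimate \cite{Shi}: if a Ricci flow on a compact manifold
satisfies $\|R\|\le\Lambda$ on $[0,t]$ and $t\ge1/\Lambda$, then
$\|\nabla^2R\|\le c(n)\Lambda^2$ at time $t$.

\begin{proof}[Proof of Theorem~\ref{thm1}]
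By Theorem~\ref{thm:omega} and \eqref{bound}, for every $\eps>0$ there is a
constant $K_\eps$ with
\begin{equation}\label{pinch}
 \|R^\circ\|\le\eps\scal+K_\eps\quad\text{on }M\times[0,T).
\end{equation}
Choose points $(x_k,t_k)$ with
$s_k:=\scal(x_k,t_k)=\max_{M\times[0,t_k]}\scal\to\infty$; then $t_k\to T$. In
the rest of the proof all quantities refer to the metrics
$\tilde g_k=s_kg_{t_k}$. They satisfy $\scal\le1=\scal(x_k)$, and
$\sup_M\|R^\circ\|\to0$ by \eqref{pinch}. By \eqref{bound} and Shi's estimate,
$\sup_M\|\nabla^2R^\circ\|$ is bounded independently of $k$. Taylor's formula
along geodesics gives, for unit vectors $v$ and all $h>0$,
\[
 \|\nabla_vR^\circ\|\le\tfrac2h\sup_M\|R^\circ\|
     +\tfrac h2\sup_M\|\nabla^2R^\circ\| .
\]
Hence $\sup_M\|\nabla R^\circ\|\to0$. The contracted Bianchi identity
$\dv\Ric(R^\circ)=\frac{n-2}{2n}\,d\scal$ now shows that
$\sup_M\|d\scal\|\to0$.

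So $\scal\to1$ uniformly on the ball of radius $2\pi n$ about $x_k$, and for
large $k$ the sectional curvature on this ball is at least $1/n^2$. By the
Bonnet--Myers argument, no minimizing geodesic starting at $x_k$ is longer than
$\pi n$. The ball is therefore all of $M$, and
$\sup_M\|R^\circ\|/\scal\to0$. The normalized flow starting at $g_0$ passes
through a multiple of each $\tilde g_k$, and for large $k$
Theorem~\ref{thm:huisken} applies to it.
\end{proof}

\begin{rem}\label{rem}
\begin{enumerate}
\item[1.] For $0\le\alpha\le\frac1n$ the map $L_\alpha$ is the inverse of the
map $\mathrm l_{a,b}$ of \cite{BW} with
\[
 b=\frac{\alpha}{1-(n-2)\alpha},\qquad
 2(a-b)=\frac{nb^2(1-2b)}{1-2b+nb^2}.
\]
On this curve the term involving $\tr(\Ric_0^2)$ in \cite[Theorem~2]{BW}
vanishes. It differs from the three curves used in \cite{BW}.

\item[2.] Let $C$ be an invariant cone that contains the nonnegative curvature
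operators and whose elements have nonnegative sectional curvature. The proof of
Theorem~\ref{thm:omega} still works if $\Omega$ is only known to lie in the
interior of $C$. In Steps~1 and~3 one replaces
$\ml\,\cdot\,\varphi,\varphi\mr$ by a supporting functional $\xi$ of $C$ with
$\xi(I)=1$. Such a $\xi$ is positive on positive operators, and
$\xi(Q(S))\ge0$ whenever $S\in C$ and $\xi(S)=0$. Step~2 uses only the
sectional curvatures of $S$.

\item[3.] In the proof of Proposition~\ref{prop:lower}, the invariance of
$L_\alpha^{-1}(C_K)$ and the bound $R-S\ge\frac12\alpha^2sI$ use only that $C_K$
is invariant, has nonnegative Ricci curvature, and is stable under adding
nonnegative operators. The invariant set $G$ of Brendle \cite{B1}, in the
notation of \cite{To}, has these properties. Its multiples exhaust the interior
of the PIC1 cone, and $G+I$ lies in the PIC2 cone. With the previous remark, the
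argument above therefore also derives the convergence theorems of \cite{BS} and
\cite{B1} from the invariance of $G$ and of the PIC2 cone.
\end{enumerate}
\end{rem}

\end{document}
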